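\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The coefficient ideal and the reduced discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(Z)=Z^d+a_2(X)Z^{d-2}+\cdots+a_d(X)$ have formal power series coefficients over a field of characteristic zero. Parusi\'nski and Rond proved that the ideal $(a_i^{d!/i})_{i=2,\ldots,d}$ is principal if the discriminant of $P$ is a monomial times a unit. We bound this ideal for an arbitrary nonzero discriminant, using only the reduced discriminant $f$. If $J$ is the ideal divided by its greatest common divisor, then $v(J)/d!\le v(f)-A(v)$ for every Rees valuation $v$ of $J$, where $A(v)$ is the log discrepancy. Equality occurs in every degree $d\ge3$, and the constant is optimal for centres of every codimension.

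We apply this inequality to Newton polyhedra and to the diameter of the set of roots.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero, let $X=(X_1,\ldots,X_n)$, and let
\begin{align}\label{polynomial}
P(Z)=Z^d+a_2Z^{d-2}+\cdots+a_d,\qquad d\ge 2,
\end{align}
be a polynomial over $\K[[X]]$ whose discriminant $\Delta_P$ is not zero. The \emph{reduced discriminant} $f$ is the product of the distinct irreducible factors of $\Delta_P$. We write the \emph{coefficient ideal} of $P$ as
$$
I_P=(a_i^{d!/i})_{i=2,\ldots,d}=g\,J_P,
$$
where $g$ is the greatest common divisor of the $a_i^{d!/i}$.

Parusi\'nski and Rond \cite[Theorem 1.1]{PR} proved that $J_P=(1)$ if $P$ is \emph{quasi-ordinary}, that is, if $\Delta_P$ is a monomial times a unit. In general the size of $J_P$ is measured by its \emph{Rees valuations}. These are the valuations $v=\ord_E$, where $E$ runs through the exceptional prime divisors of the normalised blowing-up of $J_P$. The \emph{log discrepancy} $A(v)$ is one plus the order along $E$ of the Jacobian of this blowing-up. For a monomial valuation, $A(v)=v(X_1)+\cdots+v(X_n)$.

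Our main result makes no assumption on the form of the discriminant.

\begin{theorem}\label{main}
Let $P$ be as in \eqref{polynomial}, with reduced discriminant $f$. Then every Rees valuation $v$ of $J_P$ satisfies
\begin{align}\label{ineq}
\frac{v(J_P)}{d!}\le v(f)-A(v).
\end{align}
\end{theorem}

The right-hand side involves neither the degree of $P$ nor the multiplicities of the factors of $\Delta_P$. The left-hand side is positive. If $P$ is quasi-ordinary then $v(f)\le A(v)$ for all $v$, so there is no Rees valuation and $J_P=(1)$.

Theorem \ref{main} shows what becomes of the theorem of \cite{PR} when the unit in the discriminant is replaced by any power of any series. We denote by $\NP$ the Newton polyhedron of a series or of an ideal.

\begin{theorem}\label{newton}
Suppose that $\Delta_P$ divides a power of $X_1\cdots X_nU$, where $U\in\K[[X]]$ is nonzero. Then
\begin{enumerate}
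\item $U^{d!}$ is integral over $J_P$;
\item $\frac1{d!}\NP(J_P)$ is a Minkowski summand of $\NP(U)$.
\end{enumerate}
\end{theorem}

For the generic polynomial $Z^{n+1}+X_1Z^{n-1}+\cdots+X_n$, $n\ge2$, the right-hand side of \eqref{ineq} is $\binom n2$ times the left-hand side. One might therefore expect a better constant when the centre of $v$ has large codimension. There is none.

\begin{theorem}\label{optimal}
Let $\K$ be algebraically closed.
\begin{enumerate}
\item For every $d\ge3$ there are a polynomial \eqref{polynomial} over $\K[[X_1,X_2]]$ and a Rees valuation of $J_P$ for which \eqref{ineq} is an equality.
\item For every $n\ge2$ and $\varepsilon>0$ there are a polynomial \eqref{polynomial} over $\K[[X_1,\ldots,X_n]]$ and a Rees valuation $v$ of $J_P$, centred at the maximal ideal, such that $v(f)-A(v)<(1+\varepsilon)\,v(J_P)/d!$.
\end{enumerate}
\end{theorem}

The quasi-ordinary case of Theorem \ref{main} was stated by Luengo \cite{L} as a step towards the Abhyankar-Jung Theorem \cite{J}, \cite{Ab}, and his argument was completed in \cite{PR}. Gonz\'alez P\'erez \cite{GP} treated toric quasi-ordinary polynomials and studied the Newton polyhedron of the discriminant. Rond \cite{R} extended the Abhyankar-Jung Theorem to discriminants that are weighted homogeneous up to a unit, and Mourtada and Schober \cite{MS} characterised quasi-ordinary polynomials by polyhedra. A related qualitative result is Cautis's extension theorem for families of curves with abelian local monodromy \cite{Ca}. For arbitrary discriminants there is the elementary estimate $v(I_P)/d!\le v(\Delta_P)/(d(d-1))$, which depends on the multiplicities. We do not know of an earlier bound for $J_P$ in terms of $f$ alone.

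When $d=3$ and $P$ splits, \eqref{ineq} is a local analogue in several variables of the $abc$ theorem of Stothers \cite{St} and Mason \cite{Mas}. To obtain a constant independent of $d$ we replace that theorem by Proposition \ref{curves}, which is a form of the Milnor-Wood inequality. The idea of this proposition is not new. The same bound for sections of surface bundles is due to Morita \cite{Mo}, see also \cite{BKM}, and arguments of this kind were used for Szpiro inequalities in \cite{ABKP} and \cite{BKP}. We pass from curves to local rings of any dimension by repeated adjunction along the discriminant, using the standard theory of the different \cite{Ko}.

Section \ref{prelim} contains these two tools. Theorem \ref{main} is proven in Section \ref{proofmain}, where we also allow a singular base (Theorem \ref{normal}). The examples for Theorem \ref{optimal} are constructed in Section \ref{proofoptimal}. In Section \ref{applications} we deduce Theorem \ref{newton}, a \L ojasiewicz inequality for the roots, and a finiteness result. Section \ref{toric} deals with toric rings.

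\begin{rmk}
We prove Theorem \ref{main} and Theorem \ref{newton} (1) over any excellent regular local ring $R$ containing $\Q$, with a regular system of parameters in place of $X_1,\ldots,X_n$. They are false in positive characteristic, see Remark \ref{charp}. The factor $g$ cannot be bounded in terms of $f$, as $Z^2-X_1^N$ shows.
\end{rmk}

\noindent
\textbf{Notation.}
The integral closure of an ideal $J$ is denoted by $\overline J$. Recall that $h\in\overline J$ if and only if $v(h)\ge v(J)$ for every Rees valuation $v$ of $J$, see \cite[Chapter 10]{HS}. All schemes are essentially of finite type over an excellent regular local ring containing $\Q$, possibly a field. Dualising sheaves $\omega_V$ and canonical divisors $K_V$ are taken relative to this ring, as in \cite{Ko}. For a projective scheme over a residue field of the base they agree with the usual ones. Inequalities between $\Q$-divisors are coefficientwise.

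\section{Preliminary results}\label{prelim}

\begin{definition}
Let $H$ be a line bundle on a normal integral scheme $V$. A \emph{configuration} in $H$ is a family $s=(s_1,\ldots,s_r)$ of distinct global sections of $H$ such that the differences $s_i-s_j$ have no common zero. We denote by $D(s)$ the reduced divisor of zeros of $\prod_{i<j}(s_i-s_j)$.
\end{definition}

On a curve we study configurations by means of braids. Let $\mathcal B_r$, $r\ge2$, be the braid group, with standard generators $\sigma_1,\ldots,\sigma_{r-1}$ and full twist $\delta=(\sigma_1\cdots\sigma_{r-1})^r$. The \emph{fractional Dehn twist coefficient} of a braid $\beta$ is $\tau(\beta)=\lim_k\lfloor\beta^k\rfloor/k$, where $\lfloor\beta\rfloor$ is the integer $m$ such that $\delta^m\preceq\beta\prec\delta^{m+1}$ in the Dehornoy order. Malyutin \cite{Mal} proved that $\tau$ is invariant under conjugation and satisfies
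\begin{align}\label{tau}
|\tau(\alpha\beta)-\tau(\alpha)-\tau(\beta)|\le1,\qquad
\tau(\beta^k)=k\tau(\beta),\qquad
\tau(\delta\beta)=\tau(\beta)+1
\end{align}
for all $\alpha,\beta\in\mathcal B_r$ and $k\in\Z$. See also \cite[Section 2]{FH}.

We also need the following known property:
\begin{align}\label{split}
\tau(\beta)=0\quad\text{if $\beta$ is given by a word that omits $\sigma_k^{\pm1}$ for some $k$.}
\end{align}
Indeed, if $k=1$ then each $\delta\beta^m$, $m\in\Z$, is a word containing $\sigma_1$ but not $\sigma_1^{-1}$, so it is Dehornoy positive. Hence $\delta^{-1}\prec\beta^m\prec\delta$ for all $m$, and $\tau(\beta)=0$. For general $k$, the braid $\beta$ is the product of two commuting braids, each conjugate to a word omitting $\sigma_1^{\pm1}$. By \eqref{tau}, $\tau$ is additive on commuting elements.

\begin{prop}\label{curves}
Let $C$ be a smooth projective curve over a field of characteristic zero, and let $s$ be a configuration in an ample line bundle $H$ on $C$. Then $\deg H\le\deg(K_C+D(s))$.
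\end{prop}

\begin{proof}
The data are defined over a finitely generated field, which we embed in $\C$. Treating each connected component separately, we may assume that $C$ is a compact Riemann surface, say of genus $p$. Let $x_1,\ldots,x_N$ be the points of $D(s)$, and put
$$z_i=\frac{s_i-s_1}{s_2-s_1}.$$
If all the $z_i$ were constant then $s_2-s_1$ would have no zero, which is impossible since $H$ is ample. The fibres over $0$, $1$ and $\infty$ of a nonconstant $z_i$ lie in $D(s)$. Hence $N\ge3$.

Outside $D(s)$ the functions $z_i$ are holomorphic and take distinct values. They define a homomorphism $\pi_1(C\setminus D(s))\to\mathcal B_r$, and so a relation
\begin{align}\label{relation}
[\alpha_1,\beta_1]\cdots[\alpha_p,\beta_p]\,\gamma_1\cdots\gamma_N=1
\end{align}
in $\mathcal B_r$, where $\gamma_j$ is conjugate to the braid of a small loop around $x_j$.

Let $m_j=\ord_{x_j}(s_2-s_1)$, so that $\sum_jm_j=\deg H$. In a local coordinate $t$ at $x_j$ we have $z_i=t^{-m_j}y_i(t)$ with $y_i$ holomorphic. The values $y_i(0)$ are not all equal, because the differences of the $s_i$ have no common zero. So there is a real line in $\C$ that avoids these values and has some of them on each side. For small $\epsilon$, no strand of the braid $\eta$ traced by $(y_i(t))_i$ along $|t|=\epsilon$ crosses this line. Thus $\tau(\eta)=0$ by \eqref{split}. We choose orientations so that rotating $\C$ by $2\pi$ gives $\delta$. Then $\gamma_j$ is conjugate to $\delta^{-m_j}\eta$, and $\tau(\gamma_j)=-m_j$.

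A commutator is the product of $\beta^{-1}$ and a conjugate of $\beta$, so $|\tau([\alpha,\beta])|\le1$. By \eqref{relation}, $\gamma_N^{-1}$ is a product of $p+N-1$ factors, of which $p$ are commutators. Applying \eqref{tau} to this product we get
$$
\deg H=\Big|\sum_{j=1}^N\tau(\gamma_j)\Big|\le(p+N-2)+p=\deg(K_C+D(s)).\qedhere
$$
\end{proof}

The next lemma states standard properties of the different, see \cite[Section 4.1]{Ko}. We include a proof because our schemes need not be of finite type over a field.

\begin{lemma}\label{adjunction}
Let $V$ be a normal integral scheme and let $B\ge0$ be a $\Q$-divisor such that $K_V+B$ is $\Q$-Cartier. Let $G$ be a prime divisor with coefficient $1$ in $B$, and let $\nu:\tilde G\to G$ be its normalisation. Then there is a $\Q$-divisor $B_G\ge0$ on $\tilde G$ such that
$$K_{\tilde G}+B_G\sim_\Q\nu^*(K_V+B).$$
Moreover, let $\Gamma$ be a prime divisor of $\tilde G$ whose image lies in a prime divisor $G'\ne G$ with coefficient $\ge1$ in $B$. Then $\Gamma$ has coefficient $\ge1$ in $B_G$.
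\end{lemma}

\begin{proof}
Choose $m>0$ such that $m(K_V+B)$ is Cartier. The residue at the generic point of $G$ identifies $\nu^*\O_V(m(K_V+B))$ with a sheaf of rational $m$-canonical forms on $\tilde G$. We define $B_G$ by writing this sheaf as $\O_{\tilde G}(m(K_{\tilde G}+B_G))$.

Let $y$ be the generic point of a prime divisor $\Gamma$ of $\tilde G$. Replace $V$ by the spectrum of its local ring at $\nu(y)$, which is normal of dimension two and hence Cohen-Macaulay. If $\xi$ generates $\O_V(m(K_V+B))$, then the coefficient of $\Gamma$ in $B_G$ is $b=-\frac1m\ord_y(\Res\xi)$.

Let $C$ be a reduced divisor with $G\le C\le B$, and let $\tilde C$ be its normalisation. The module $\omega_C=\operatorname{Ext}^1(\O_C,\omega_V)$ is a finite module of rational forms on $\tilde C$, and it contains $\omega_{\tilde C}$. The residue map $\omega_V(C)\to\omega_C$ is surjective. If $\eta\in\omega_V(C)$ then $\eta^m\in\O_V\xi$, because $C\le B$. Taking residues along $G$ we obtain
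\begin{align}\label{poles}
\ord_y\theta\ge-b\qquad\text{for all }\theta\in\omega_C.
\end{align}
For $C=G$, the inclusion $\omega_{\tilde C}\subset\omega_C$ gives $b\ge0$.

For the last assertion take $C=G+G'$ and suppose that $b<1$. By \eqref{poles}, no element of $\omega_C$ has a pole at $y$. Choose a function $h$ on the semilocal scheme $\tilde C$ that is a unit at $y$ and vanishes to high order at the other closed points. Then $h\omega_C\subset\omega_{\tilde C}\subset\omega_C$, so $h\in\operatorname{End}(\omega_C)=\O_C$. But $\O_C$ is local, while $h$ is a unit at $y$ and vanishes at a closed point of the normalisation of $G'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{restriction}
In the situation of Lemma \ref{adjunction}, let $s$ be a configuration in a line bundle $H$ on $V$ such that $B\ge D(s)$. Then the distinct sections among the $\nu^*s_i$ form a configuration $s_G$ in $\nu^*H$, and $B_G\ge D(s_G)$.
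\end{corollary}

\begin{proof}
The differences of the $\nu^*s_i$ have no common zero. A component of $D(s_G)$ is mapped into the zero set of some $s_i-s_j$ that does not vanish identically on $G$. It is therefore mapped into a component $G'\ne G$ of $D(s)$, and Lemma \ref{adjunction} applies.
\end{proof}

Finally we recall how the coefficient ideal is related to the roots.

\begin{lemma}\label{roots}
Suppose that a polynomial \eqref{polynomial} factors as $\prod_i(Z-z_i)$ over a Noetherian domain containing $\Q$. Let $\dd$ be the ideal generated by the $z_i-z_j$. Then all the $z_i$ belong to $\dd$, and $\overline{I_P}=\overline{\dd^{\,d!}}$.
\end{lemma}

\begin{proof}
The roots have sum zero, so $dz_i=\sum_j(z_i-z_j)\in\dd$. Hence $a_i\in\dd^i$ and $I_P\subset\dd^{d!}$. For any valuation $v$, the equation $P(z_j)=0$ gives $v(z_j)\ge\min_iv(a_i)/i$. Hence $\dd^{d!}\subset\overline{I_P}$.
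\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first extend Proposition \ref{curves} to all dimensions, with the same constant.

\begin{prop}\label{projective}
Let $V$ be a normal integral projective scheme of positive dimension over a field of characteristic zero. Let $s$ be a configuration in an ample line bundle $H$ on $V$. If $B\ge D(s)$ is a $\Q$-divisor and $K_V+B\sim_\Q\lambda H$ with $\lambda\in\Q$, then $\lambda\ge1$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. If $V$ is a curve then Proposition \ref{curves} gives $\lambda\deg H\ge\deg(K_V+D(s))\ge\deg H$.

Let $\dim V\ge2$. The divisor $\Theta=\sum_{i<j}\dv(s_i-s_j)$ is linearly equivalent to $\binom r2H$, so it is not zero. Its support is $D(s)$. Let $t\ge0$ be the largest rational number such that $B'=B-t\Theta\ge D(s)$. Then some component $G$ of $D(s)$ has coefficient $1$ in $B'$, and
$$K_V+B'\sim_\Q\lambda'H,\qquad\lambda'=\lambda-t\tbinom r2\le\lambda.$$
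By Lemma \ref{adjunction} and Corollary \ref{restriction}, we have $K_{\tilde G}+B'_G\sim_\Q\lambda'\nu^*H$ and $B'_G\ge D(s_G)$. Since $\nu^*H$ is ample, the inductive hypothesis gives $\lambda'\ge1$.
\end{proof}

Now let $V$ be a normal integral affine scheme, and let $P$ be a polynomial \eqref{polynomial} over $\O(V)$ with $\Delta_P\ne0$. On any normal integral scheme $W$ dominating $V$ we consider the divisors
$$
D_W=(\dv\Delta_P)_{\rm red},\qquad F_W=\frac1{d!}\sum_E\ord_E(I_P)\,E,
$$
where $E$ runs through the prime divisors of $W$.

\begin{theorem}\label{normal}
Let $B\ge D_V+F_V$ be a $\Q$-divisor such that $K_V+B$ is $\Q$-Cartier. Let $\pi:W\to V$ be the normalised blowing-up of $I_P$. Define $B_W$ by $K_W+B_W=\pi^*(K_V+B)$ and $\pi_*B_W=B$. Then $B_W\ge D_W+F_W$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} We reduce to the case where $P$ splits. Let $p:V'\to V$ and $q:W'\to W$ be the normalisations in a splitting field of $P$. These maps are finite, and $W'$ is the normalised blowing-up of $I_P\O_{V'}$. They are \'etale where $\Delta_P$ does not vanish. All residue fields have characteristic zero, so the Hurwitz formula reads
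$$K_{V'}+D_{V'}=p^*(K_V+D_V),\qquad K_{W'}+D_{W'}=q^*(K_W+D_W).$$
We also have $F_{V'}=p^*F_V$ and $F_{W'}=q^*F_W$. Put $B'=D_{V'}+p^*(B-D_V)$. Then $K_{V'}+B'=p^*(K_V+B)$, and
\begin{align*}
B'-D_{V'}-F_{V'}&=p^*(B-D_V-F_V)\ge0,\\
B'_{W'}-D_{W'}-F_{W'}&=q^*(B_W-D_W-F_W).
\end{align*}
So it is enough to prove the theorem for $(V',B')$.

We may thus assume that $P=\prod_i(Z-z_i)$ with $z_i\in\O(V)$. By Lemma \ref{roots}, $\pi$ is the normalised blowing-up of $\dd$, and
$$H=\dd\O_W=\O_W(-F_W)$$
is a $\pi$-ample line bundle. The roots form a configuration $z$ in $H$, and $D(z)\le D_W$. Since $\Delta_P\in\dd$, every exceptional divisor of $\pi$ is a component of $D_W$.

\smallskip
\textbf{Step 2.} Suppose that $B_W-D_W-F_W$ has a negative coefficient. Then so does $B_W-D_W-\lambda F_W$ for some rational $\lambda<1$. Since $B\ge D_V+F_V\ge D_V+\lambda F_V$, negative coefficients occur only on exceptional divisors, and $\Delta_P$ vanishes on these. Let $t>0$ be the smallest rational number such that
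$$B^*=B_W-\lambda F_W+t\dv\Delta_P\ \ge\ D_W.$$
By the minimality of $t$, some exceptional prime divisor $E$ has coefficient $1$ in $B^*$. Moreover,
$$K_W+B^*\sim_\Q\pi^*(K_V+B)+\lambda H.$$

\smallskip
\textbf{Step 3.} Replace $V$ by the spectrum of its local ring at the generic point of $\pi(E)$. Then $K_V+B\sim_\Q0$, and $E$ is projective over the residue field. By the dimension formula, $\dim E=\dim V-1\ge1$. Let $\nu:\tilde E\to E$ be the normalisation. The bundle $\nu^*H$ is ample, and Lemma \ref{adjunction} and Corollary \ref{restriction} give
$$K_{\tilde E}+B^*_E\sim_\Q\lambda\,\nu^*H,\qquad B^*_E\ge D(z_E).$$
As $\lambda<1$, this contradicts Proposition \ref{projective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be an excellent regular local ring containing $\Q$. Take $V=\Spec R$ and $K_V=0$. Then $D_V=\dv f$ and $F_V=\frac1{d!}\dv g$. We apply Theorem \ref{normal} with $B=D_V+F_V$. The ideals $I_P$ and $J_P$ have the same normalised blowing-up. Let $v=\ord_E$ be a Rees valuation of $J_P$. The coefficient of $E$ in $K_W$ is $A(v)-1$. Comparing the coefficients of $E$ in $B_W\ge D_W+F_W$, we get
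$$
v(f)+\frac{v(g)}{d!}-(A(v)-1)\ \ge\ 1+\frac{v(g)+v(J_P)}{d!}.
$$
This is \eqref{ineq}.
\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{proofoptimal}

Let $n\ge2$. Give the variables $X_1,\ldots,X_n$ positive integer weights $w_1=1,w_2,\ldots,w_n$, and let $v$ be the corresponding monomial valuation. Consider a family $z=(z_1,\ldots,z_d)$, $d\ge3$, of distinct weighted homogeneous polynomials of the same weight $h>0$. One of them may be zero. We call $z$ \emph{admissible} if
\begin{enumerate}
\item[i)] the differences $z_i-z_j$ have no common factor;
\item[ii)] their ratios generate a field of transcendence degree $n-1$ over $\K$.
\end{enumerate}
Let $P$ be the polynomial with roots $z_i-\frac1d\sum_jz_j$. By i) and Lemma \ref{roots}, we have $g=1$ and $v(J_P)/d!=h$. By ii), the centre of $v$ on the blowing-up of $\dd$ has dimension $n-1$, so $v$ is a Rees valuation of $J_P$. The reduced discriminant $f$ is the square-free part of the polynomial $\prod_{i<j}(z_i-z_j)$. We put
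$$\rho(z)=\frac{v(f)-A(v)}h,\qquad\text{where }A(v)=w_1+\cdots+w_n.$$

\begin{proof}[Proof of (1)]
We use the Chebyshev pencil, which is known as an algebraic model for Veech's Teichm\"uller curves of regular polygons, see \cite{Lo}. We send one of its roots to infinity. Explicitly, let $\zeta$ be a primitive $(d+1)$-th root of unity, let $w_1=w_2=1$, and put
$$
L_k=X_1-\zeta^{-k}X_2,\quad k\in\Z/(d+1),\qquad
z_j=\frac1{\zeta^j-1}\prod_{k\ne0,j}L_k,\quad 1\le j\le d.
$$
Here $h=d-1$. The identity $(\zeta^j-1)L_j-(\zeta^i-1)L_i=(\zeta^j-\zeta^i)L_{i+j}$ gives, for $i\neq j$,
$$
z_i-z_j=\frac{\zeta^j-\zeta^i}{(\zeta^i-1)(\zeta^j-1)}\,L_{i+j}\prod_{k\ne0,i,j}L_k.
$$
Thus $L_i$ does not divide $z_i-z_j$. Also $L_0$ does not divide $z_1-z_2$, because $d+1\ge4$. So i) holds. In particular the differences are not all proportional, which is ii). Every $L_k$ divides some difference, so $f=X_1^{d+1}-X_2^{d+1}$. Hence $v(f)-A(v)=d-1=h$, that is, $\rho(z)=1$.
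\end{proof}

\begin{proof}[Proof of (2)]
Let $z$ be admissible. Add a variable $T=X_{n+1}$ of weight $h$, and define $d+1$ polynomials of weight $h'=(d-1)h$ by
$$
z'_i=\prod_{k\ne i}(T-z_k),\quad1\le i\le d,\qquad z'_{d+1}=0.
$$
For distinct $i,j\le d$ we have $z'_i-z'_j=(z_i-z_j)\prod_{k\ne i,j}(T-z_k)$. So the $z'_i$ are distinct, and the new reduced discriminant is $f'=f\prod_{k=1}^d(T-z_k)$.

The differences $z'_i-z'_{d+1}$ have no common factor. The field generated by their ratios contains the elements
$$\frac{z_1'}{z_j'}-\frac{z_1'}{z_i'}=\frac{z_i-z_j}{T-z_1}.$$
Hence it contains the ratios of the $z_i-z_j$, together with an element transcendental over $\K(X_1,\ldots,X_n)$. It consists of functions of weight zero, so its transcendence degree is exactly $n$. Thus $z'$ is admissible. Passing from $z$ to $z'$ increases $v(f)$ by $dh$ and $A(v)$ by $h$. Therefore
$$\rho(z')=\frac{h\rho(z)+(d-1)h}{(d-1)h}=1+\frac{\rho(z)}{d-1}.$$

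Start with the family of part (1) in degree $d_0\ge3$ and apply this construction $n-2$ times. The inequality $\rho\le1+1/(d_0-2)$ holds at the start and is preserved at each step, since $d\ge d_0$. It remains to take $d_0$ large.
\end{proof}

\begin{rmk}
In the example of part (1), take $L_0$ and $L_1$ as coordinates and put $U=L_2\cdots L_d$. Then $\NP(U)=\frac1{d!}\NP(J_P)$. So the constants in both parts of Theorem \ref{newton} are optimal for every $d\ge3$. In part (2) the degree grows as $\varepsilon$ tends to zero. We do not determine the best constant in \eqref{ineq} when both $d$ and a codimension $\ge3$ are fixed.
\end{rmk}

\begin{rmk}\label{charp}
In characteristic $p\ge5$, consider the family $z=(0,X_1^{p^e},X_2^{p^e})$ with weights $(1,1)$. Then $f=X_1X_2(X_1-X_2)$. The right-hand side of \eqref{ineq} is $1$ and the left-hand side is $p^e$. So no bound in terms of $f$ and $d$ exists in characteristic $p$.
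\end{rmk}

\section{Applications}\label{applications}

In this section $R$ is an excellent regular local ring containing $\Q$.

\subsection{Proof of Theorem \ref{newton}}\label{proofnewton}
We prove (1) over $R$, with a regular system of parameters $X_1,\ldots,X_n$. Let $v$ be a Rees valuation of $J_P$. A reduced normal crossing divisor is log canonical \cite[Section 2.1]{Ko}, so $v(X_1\cdots X_n)\le A(v)$. Since $f$ divides $X_1\cdots X_nU$, Theorem \ref{main} gives
$$v(U)\ge v(f)-A(v)\ge v(J_P)/d!.$$
Hence $U^{d!}\in\overline{J_P}$.

If $U$ is a unit, it follows that $I_P=(g)$. Since $R$ is local, $I_P$ is then generated by one of the $a_i^{d!/i}$. This generator divides a power of $\Delta_P$, so it is a monomial times a unit. We have thus recovered \cite[Theorem 1.1]{PR}.

We now prove (2), with $R=\K[[X]]$. For a nonzero series or ideal $h$, and $w\in\R^n_{\ge0}$, let $\ell_h(w)$ be the minimum of $\langle w,\cdot\rangle$ on $\NP(h)$. Put $\ell=\ell_U-\frac1{d!}\ell_{J_P}$. We claim that
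\begin{align}\label{concave}
\ell(w+w')\ge\ell(w)+\ell(w')
\end{align}
for all vectors $w,w'$ with positive integer coordinates. Assume this for a moment. The function $\ell$ is continuous, positively homogeneous and piecewise linear, so by \eqref{concave} it is concave. Hence $\ell=\min_j\langle\cdot,q_j\rangle$ for finitely many $q_j\in\Q^n$. If $Q$ is the convex hull of the sets $q_j+\R^n_{\ge0}$, then $\NP(U)=\frac1{d!}\NP(J_P)+Q$, as required.

To prove \eqref{concave}, introduce variables $s$, $t$ and $T=(T_1,\ldots,T_n)$, and let
$$
S=R[s,t,T^{\pm1}]\big/\big(X^m-T^ms^{\langle w,m\rangle}t^{\langle w',m\rangle}\big)_{m\in\N^n}.
$$
We have $S/(s,t)=\K[T^{\pm1}]$. Let $R'$ be the localisation of $S$ at the prime ideal $(s,t)$. The substitution
$$
\sum h_mX^m\mapsto\sum h_mT^ms^{\langle w,m\rangle}t^{\langle w',m\rangle}
$$
induces a surjection from the completion of $R'$ onto $\K(T)[[s,t]]$. The maximal ideal of $R'$ has two generators, so this surjection is an isomorphism. Thus $R'$ is an excellent regular local ring with parameters $s,t$. No terms cancel in the substitution. So the orders of $h\in R$ along $s=0$, along $t=0$, and at the closed point of $R'$ are $\ell_h(w)$, $\ell_h(w')$ and $\ell_h(w+w')$ respectively. Write
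$$
U=s^{\ell_U(w)}t^{\ell_U(w')}U',\qquad J_PR'=s^{\ell_{J_P}(w)}t^{\ell_{J_P}(w')}J'.
$$

The ideal $J'$ is contained neither in $(s)$ nor in $(t)$. The ring $R'[1/st]$ is a localisation of $R[s,t]$, so it is flat over $R$. Hence any other height one prime of $R'$ contracts to a prime of $R$ that has height at most one and contains no monomial. Such a prime does not contain $J_P$. It follows that the elements of $J'$ have no common factor, so $J'$ is the ideal $J_P$ computed over $R'$.

In $R'$ the discriminant is nonzero and divides a power of $stU'$. By (1), $U'^{\,d!}$ is integral over $J'$. Taking orders at the closed point gives $\ord U'\ge\frac1{d!}\ord J'$, which is \eqref{concave}. \qed

\subsection{A \L ojasiewicz inequality for the roots}

\begin{theorem}\label{jacobian}
Let $P$ be a polynomial \eqref{polynomial} over $R$ with reduced discriminant $f$. For every derivation $\partial$ of $R$, the element $(\partial f)^{d!}$ is integral over $J_P$.
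\end{theorem}

\begin{proof}
By Theorem \ref{main} it suffices to check that $v(\partial f)\ge v(f)-A(v)$ for every Rees valuation $v$ of $J_P$. Let $R_0$ be the localisation of $R$ at the centre of $v$. Let $R_{i+1}$ be the local ring at the centre of $v$ on the blowing-up of the maximal ideal $\mathfrak m_i$ of $R_i$. After finitely many steps, say $m$, one reaches the valuation ring of $v$, see \cite[Proposition 3]{Ab2}. Take $m$ minimal and choose $y_i\in\mathfrak m_i$ with $\mathfrak m_iR_{i+1}=(y_i)$. Then
$$A(v)=1+\sum_{i<m}(\dim R_i-1)\,v(y_i)\ \ge\ 1+\sum_{i<m}v(y_i).$$
If $\theta$ is a derivation of $R_i$ then $y_i\theta$ is a derivation of $R_{i+1}$, because $y_i\theta(x/y_i)=\theta x-(x/y_i)\theta y_i$. So $y_0\cdots y_{m-1}\partial$ is a derivation of the valuation ring, and it lowers $v$ by at most one. This gives the required inequality.
\end{proof}

\begin{corollary}
Let $P$ be a polynomial \eqref{polynomial} over $\C\{X\}$ with $\Delta_P\neq0$, and let $Z_1(x),\ldots,Z_d(x)$ be its roots at the point $x$. There is $c>0$ such that, for $x$ near the origin,
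$$\max_{i,j}|Z_i(x)-Z_j(x)|\ \ge\ c\,|g(x)|^{1/d!}\,\|\nabla f(x)\|.$$
\end{corollary}

\begin{proof}
Each $g\,(\partial f/\partial X_k)^{d!}$ is integral over $I_P$, so its modulus is at most a constant times $\max_i|a_i|^{d!/i}$. Since the roots have sum zero, $|a_i|^{1/i}$ is at most a constant times the left-hand side.
\end{proof}

\subsection{Polynomials with a given reduced discriminant}

\begin{corollary}
Fix $d$ and a nonzero $f\in R$. As $P$ runs through the polynomials \eqref{polynomial} with reduced discriminant $f$, only finitely many ideals $\overline{J_P}$ occur.
\end{corollary}

\begin{proof}
By Hironaka's theorem there is a proper birational map $Y\to\Spec R$ such that $Y$ is regular and $f$ has simple normal crossings on $Y$. By Theorem \ref{newton} (1), applied with $U=1$ to the local rings of $Y$, the ideal $I_P\O_Y$ is invertible. So $Y$ dominates the normalised blowing-up of $J_P$. The Rees valuations of $J_P$ are therefore among those of the finitely many exceptional divisors of $Y$. By \eqref{ineq}, the corresponding integers $v(J_P)$ are bounded. These data determine $\overline{J_P}$.
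\end{proof}

\section{Toric Case}\label{toric}

Let $\sigma\subset\R^n$ be a strictly convex rational polyhedral cone of dimension $n$, and let $R=\K[[X^m]]_{m\in\sigma^\vee\cap\Z^n}$. Newton polyhedra are now defined with $\sigma^\vee$ in place of $\R^n_{\ge0}$.

\begin{theorem}\label{toricthm}
Let $P$ be a polynomial \eqref{polynomial} over $R$ whose discriminant divides a power of $X^\alpha U$, where $X^\alpha$ is a monomial and $U\in R$ is nonzero. Suppose that $I_P=gJ$, where $g\in R$ and every height one prime containing the ideal $J$ contains a monomial. Then $\frac1{d!}\NP(J)$ is a Minkowski summand of $\NP(U)$.
\end{theorem}

\begin{proof}
We repeat the proof of (2) in Section \ref{proofnewton}, with $J$ in place of $J_P$. The vectors $w,w'$ are now lattice points in the interior of $\sigma$, and in the definition of $S$ the exponent $m$ runs through $\sigma^\vee\cap\Z^n$. That proof did not use the regularity of $R$. The ring $R'$ is again regular with completion $\K(T)[[s,t]]$, and $R'[1/st]$ is again a localisation of $R[s,t]$. By hypothesis, $J$ lies in no prime of height at most one that contains no monomial. So the elements of $J'$ have no common factor, and Theorem \ref{newton} (1) over $R'$ gives \eqref{concave}. Hence $\ell_U-\frac1{d!}\ell_J$ is concave on $\sigma$.
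\end{proof}

If $U$ is a unit, we may take $g=1$ and $J=I_P$. Then $\NP(I_P)$ is a translate of $\sigma^\vee$, so $I_P$ is generated by a monomial. This is the toric form of the theorem of Parusi\'nski and Rond \cite[Section 6]{PR}.

\end{document}
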